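# The neutrino floor for arbitrary flux uncertainties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrinos limit the reach of direct dark matter searches. Calculations with fixed neutrino spectra find that enough exposure always overcomes this limit, so that it is a "fog" rather than a floor. We solve the problem analytically for any closed convex uncertainty on the flux, including its shape. The recoil spectrum of a standard-halo WIMP is exactly that of an explicit, non-negative neutrino flux. This gives a formula for the cross section below which no analysis of the spectrum can discover dark matter, at any exposure. For an error band on the flux, the best discovery limit generically approaches this floor as (exposure)$^{-2/9}$, with a coefficient that we determine. The degeneracy extends to timing and direction if the flux is equally uncertain in those variables. It is broken by comparing different nuclei, and we give an asymptotically optimal test whose validity requires no knowledge of the flux.

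**Keywords:** dark matter, neutrinos, coherent scattering, discovery limits

**Contents:** 1. Introduction; 2. Low energy nuclear recoils; 3. Astrophysical neutrinos and the discovery limit; 4. Distinguishing dark matter from neutrinos; 5. Searches for new physics; 6. Summary

## 1. Introduction

The search for Weakly Interacting Massive Particles (WIMPs) grew out of proposals to detect coherent elastic neutrino-nucleus scattering (CE$\nu$NS) [2]. Four decades later, xenon detectors are recording nuclear recoils from solar $^8$B neutrinos [3]. How far the search can continue now depends on how well the two signals can be separated.

Dutta and Strigari [1] reviewed this question using the neutrino floor of Refs. [4, 5]. They listed four ways past it: recoil direction, annual modulation, precise spectral measurements, and non-standard dark matter operators. The current picture is due to O'Hare [6], who mapped the discovery limit numerically as a function of the exposure $\varepsilon$. The limit stalls, and then resumes falling as $\varepsilon^{-1/2}$, because the WIMP and neutrino spectra never match perfectly. Tang and Zhang [7] derived this behavior from the asymptotic likelihood.

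These conclusions take the shape of each neutrino spectrum to be known exactly. The closest study that relaxes this assumption is by Gaspert, Giampa and Morrissey [8]. They varied the atmospheric flux numerically in energy bins and found a small effect on projected sensitivities. They also found a gain from combining argon with xenon, extending the target complementarity of Ref. [5]. To our knowledge, the ultimate limit for an uncertain spectrum has not been determined.

In this article we determine that limit, optimizing over all statistical tests. There are four main results.

1. The discovery limit of a single target converges to an explicit value $\sigma_*$, Eq. (8). It is strictly positive for an error band of nonzero width, so the return to $\varepsilon^{-1/2}$ scaling is a consequence of fixing the spectral shapes.
2. The approach to $\sigma_*$ follows a new scaling law with an exact coefficient, Eq. (11).
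3. A deformation of the neutrino flux, Eq. (16), reproduces the full WIMP signal in energy, direction and time.
4. Different targets at equal momentum transfer restore $\varepsilon^{-1/2}$ scaling even if the flux is completely unknown. The best possible coefficient is given by Eq. (18).

Our starting point is related to the unfolding of reactor fluxes from CE$\nu$NS data [9]. There, Chen et al. use a formal analogy with halo-independent methods [10], whereas we need an exact map from one signal to the other.

Section 2 constructs this map, and Section 3 derives the floor. Section 4 examines the ways past it, Section 5 turns to new neutrino physics, and Section 6 summarizes.

## 2. Low energy nuclear recoils

In this section we write the neutrino and WIMP rates in a common form. We use the standard cross sections of Refs. [1, 6, 11], with the same form factor $F$ for both processes. Unless stated otherwise, the target is a single isotope of mass $M$.

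### 2.1 Coherent neutrino-nucleus scattering

We replace the recoil energy $T$ by $t=MT/2=q^2/4$, where $q$ is the momentum transfer. An all-flavor flux $\Phi(E)$ produces the event density

$$
\frac{dN}{dt}=\varepsilon\,a(t)\,r_\Phi(t),\qquad 
r_\Phi(t)=\int_{\sqrt t}^\infty dE\,\Phi(E)\Big(1-\frac{t}{E^2}\Big). \tag{1}
$$

Here $a=G_F^2Q^2F^2/2\pi M$ and $Q=N-(1-4\sin^2\theta_w)Z$. The reduced spectrum $r_\Phi$ does not depend on the target. With a threshold $t_{\rm th}>0$, only the flux above $\sqrt{t_{\rm th}}$ matters.

Differentiating twice gives $r_\Phi''(t)=\Phi(\sqrt t)/2t^{3/2}$. Hence, for any $C^2$ function $W$ with compact support above threshold,

$$
\int dt\,W''\,r_\Phi=\int dt\,W\,r_\Phi''=\int dE\,\frac{W(E^2)}{E^2}\,\Phi(E). \tag{2}
$$

Conversely, let $s(t)$ vanish at large $t$ and have a Lipschitz derivative above threshold. Then $s(t)=\int_t^\infty d\tau\,(\tau-t)s''(\tau)$. Substituting $\tau=E^2$ shows that

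$$
s=r_\varphi,\qquad \varphi(E)=2E^3s''(E^2). \tag{3}
$$

We call $\varphi$ the equivalent flux of the signal $s$. In general it may take either sign.

### 2.2 Dark matter-nucleus scattering

A WIMP of mass $m_\chi$, local density $\rho$ and spin-independent nucleon cross section $\sigma$ adds $\sigma s(t)$ to $r_\Phi$, where

$$
s(t)=\kappa\,\eta\big(\sqrt t/\mu\big),\qquad
\kappa=\frac{2\pi\rho A^2}{G_F^2Q^2m_\chi\mu_p^2},\qquad
\eta(w)=4\pi\int_w^\infty dv\,v\,\bar f(v). \tag{4}
$$

Here $\mu$ and $\mu_p$ are the WIMP-nucleus and WIMP-nucleon reduced masses, and $\bar f$ is the angular average of the laboratory velocity distribution $f(\mathbf v)$. Since $s'=-2\pi\kappa\bar f/\mu^2$, Eq. (3) gives

$$
E\,\varphi(E)=-2\pi\kappa\,v^3\bar f'(v)\Big|_{v=E/\mu}. \tag{5}
$$

The WIMP spectrum is therefore that of a non-negative neutrino flux precisely when $\bar f$ is non-increasing.

The Standard Halo Model has this property. Let $v_0$ be its most probable speed and $v_E$ the speed of the Earth, and set $x=v/v_0$, $y=v_E/v_0$, $z=v_{\rm esc}/v_0$. For $x<y+z$,

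$$
\bar f=\frac{e^{-(x-y)^2}-e^{-\min(x+y,\,z)^2}}{4\pi^{3/2}v_0^3N_{\rm esc}\,xy},
\qquad N_{\rm esc}=\operatorname{erf}z-\frac{2z}{\sqrt\pi}e^{-z^2}. \tag{6}
$$

For $x<z-y$ this is proportional to $e^{-x^2}\sinh(2xy)/x$. The inequality $\coth u-1/u<u/3$ bounds its logarithmic derivative above by $-2x(1-2y^2/3)$. For $x>z-y\ge y$, the numerator and $1/x$ both decrease.

Thus $\varphi\ge0$ whenever $y^2\le3/2$ and $z\ge2y$. Both conditions hold for the values we adopt, $(v_0,v_E,v_{\rm esc})=(238,250,544)$ km/s. Explicitly,

$$
E\varphi=\frac{\kappa\,H(x)}{2\sqrt\pi N_{\rm esc}v_E},\qquad
H=x\Big\{[1+2x(x-y)]\,e^{-(x-y)^2}-C(x)\Big\}, \tag{7}
$$

where $C=[1+2x(x+y)]e^{-(x+y)^2}$ for $x<z-y$, and $C=e^{-z^2}$ for $z-y<x<z+y$.

The function $H$ is a broad bump, with maximum $3.90$ at $x\simeq1.94$ and small steps caused by the sharp escape cutoff. Imitating a WIMP does not require a rapidly oscillating flux.

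## 3. Astrophysical neutrinos and the discovery limit

In this section we find the floor, evaluate it for a benchmark, and derive the rate at which it is approached.

Let $\mathcal F$ be the set of non-negative fluxes allowed by external information, and let $\Phi_0\in\mathcal F$ be the true flux, with $r_0=r_{\Phi_0}$. We assume that $\mathcal F$ is convex, closed in $L^1$, and bounded by one integrable function. Examples are ranges for the source normalizations, an error band $|\Phi-\Phi_0|\le\Delta$, and a band with bounds on derivatives.

The data form a Poisson process of density $\varepsilon a(r_\Phi+\sigma s)$. A test has significance $Z_0>0$ if its false-discovery probability is at most the Gaussian tail beyond $Z_0$ for every $\Phi\in\mathcal F$. The discovery limit $\sigma_{\rm DL}(\varepsilon)$ is the infimum of the cross sections that some such test discovers with probability at least $1/2$ when the flux is $\Phi_0$.

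### 3.1 The floor

Define

$$
\boxed{\ \sigma_*=\max\{\sigma\ge0:\ \Phi_0+\sigma\varphi\in\mathcal F\}.\ } \tag{8}
$$

*Then $\sigma_{\rm DL}(\varepsilon)\ge\sigma_*$ at every exposure, and $\sigma_{\rm DL}\to\sigma_*$ as $\varepsilon\to\infty$.* For an error band with $\Delta\le\Phi_0$, this reads

$$
\sigma_*=\operatorname*{ess\,inf}_{E>\sqrt{t_{\rm th}}}\ \frac{\Delta(E)}{|\varphi(E)|}. \tag{9}
$$

To prove the bound, take $\sigma\le\sigma_*$. By convexity $\Phi_0+\sigma\varphi$ is allowed. By Eq. (3), this flux alone gives the same distribution of data as the flux $\Phi_0$ together with the WIMP. The discovery probability therefore equals a false-discovery probability, which is below $1/2$. This argument also holds with any energy resolution, efficiency or additional background.

To prove convergence, take $\sigma>\sigma_*$. The Hahn–Banach theorem provides a bounded function $h(E)$ and a gap $\gamma>0$ such that

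$$
\int dE\,h\,(\Phi_0+\sigma\varphi)\ \ge\ \gamma+\sup_{\Phi\in\mathcal F}\int dE\,h\,\Phi .
$$

Approximate $h$ boundedly and almost everywhere by smooth functions whose compact supports avoid the threshold and the isolated zeros of $a(E^2)$. By dominated convergence the integrals converge uniformly on $\mathcal F$. After reducing $\gamma$, we may therefore take $h$ to be such a function.

Set $W(t)=t\,h(\sqrt t)$ and form the sum over events $\varepsilon^{-1}\sum_jW''(t_j)/a(t_j)$. By Eq. (2), its mean is $\int h\Phi$ for neutrinos alone and $\int h(\Phi_0+\sigma\varphi)$ with the WIMP. Its variance is $O(1/\varepsilon)$, uniformly on $\mathcal F$. With a cut in the middle of the gap, Chebyshev's inequality sends both error probabilities to zero. This completes the proof.

If only finitely many normalizations are uncertain, then $\sigma_*=0$ unless $\varphi$ is a linear combination of the source spectra. This recovers the penetrable fog of Refs. [5–7]. In contrast, any band whose width is bounded away from zero on the support of $\varphi$ gives $\sigma_*>0$.

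The same mechanism operates in a profile likelihood with a penalty $\chi^2(\Phi)$ centered on $\Phi_0$. The flux $\Phi_0+\sigma\varphi$ fits the expected data perfectly, so the Asimov test statistic never exceeds $\chi^2(\Phi_0+\sigma\varphi)$.

### 3.2 Solar and atmospheric neutrinos

The following numbers are direct evaluations of the formulas above, with $\rho=0.3$ GeV cm$^{-3}$ and $\sin^2\theta_w=0.2387$.

For a 6 GeV WIMP on xenon, $\varphi$ ends at 15 MeV, close to the $^8$B endpoint. The total equivalent flux $\sigma\kappa\eta(0)$ equals the $^8$B flux of $5.16\times10^6$ cm$^{-2}$ s$^{-1}$ at $\sigma\simeq6\times10^{-45}$ cm$^2$. This accounts for the resemblance found by fitting in Ref. [4].

For atmospheric neutrinos, Ref. [12] adopts a total flux of $10.7$ cm$^{-2}$ s$^{-1}$ with a 25% uncertainty. As an illustrative band, we spread this uncertainty uniformly in $\ln E$ from 13 MeV to 1 GeV, so that $E\Delta=0.62$ cm$^{-2}$ s$^{-1}$. For a heavy WIMP, with $\sqrt{t_{\rm th}}$ between 13 MeV and the peak of $H$, Eqs. (7) and (9) give

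$$
\sigma_*=\frac{2\sqrt\pi N_{\rm esc}v_E\,E\Delta}{3.90\,\kappa}
\simeq3.7\times10^{-50}\ {\rm cm^2}\ \frac{Q^2}{A^2}\,\frac{m_\chi}{100\ {\rm GeV}}\,\frac{E\Delta}{0.62\ {\rm cm^{-2}\,s^{-1}}}. \tag{10}
$$

At 100 GeV this is $1.0\times10^{-50}$ cm$^2$ for $^{40}$Ar and $1.2\times10^{-50}$ cm$^2$ for $^{132}$Xe. These values lie two orders of magnitude below the $10^{-48}$ cm$^2$ at which atmospheric neutrinos begin to limit searches [1]. They are thus consistent with the small effect found in Ref. [8].

### 3.3 Approach to the floor

Consider a band with $\Delta\le\theta\Phi_0$ for some $\theta<1$, and let $S(t)=\Delta(\sqrt t)/|\varphi(\sqrt t)|$. We treat the generic case of a single interior minimum, with the following assumptions:

- $S=\sigma_*+k(t-t_*)^2+o((t-t_*)^2)$ near some $t_*>t_{\rm th}$, with $\sigma_*,k>0$.
- $S$ is bounded away from $\sigma_*$ outside each neighborhood of $t_*$.
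- $a$ and $s''$ are continuous and positive at $t_*$, with values $a_*$ and $s_*''$.

*With $r_*=r_0(t_*)+\sigma_*s(t_*)$, the optimal discovery limit obeys*

$$
\boxed{\ \sigma_{\rm DL}-\sigma_*=\left[\frac{567}{80\sqrt5}\,\frac{Z_0^2\,r_*\,k^{5/2}}{a_*\,(s_*'')^2\,\varepsilon}\right]^{2/9}\big(1+o(1)\big).\ } \tag{11}
$$

Halving the distance to the floor thus requires $2^{9/2}\simeq23$ times the exposure.

We prove this by matching a test to a least favorable flux, a strategy familiar from nonparametric tests of convexity [13]. Write $\sigma=\sigma_*+\delta$, $\ell=\sqrt{\delta/k}$ and $\xi=(t-t_*)/\ell$. For $|\xi|<\sqrt5$ define

$$
\omega(\xi)=\frac{(5-\xi^2)^3}{360},\qquad K(\xi)=\omega''=\frac{(5-\xi^2)(\xi^2-1)}{12},
$$

and set both to zero elsewhere. Up to scale, $K$ is the second-derivative kernel of Gasser, Müller and Mammitzsch [14]. Inside the support $K''=1-\xi^2$, and

$$
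c_0\equiv\int K^2\,d\xi=\int\omega\,(1-\xi^2)\,d\xi=\frac{80\sqrt5}{567}.
$$

We let $\varepsilon\to\infty$ while holding fixed

$$
\chi^2=c_0\,\varepsilon\,a_*(s_*'')^2\,\delta^2\ell^5/r_*. \tag{12}
$$

Equation (11) is the statement that discovery becomes possible at $\chi=Z_0$. In this limit $\ell\propto\varepsilon^{-1/9}$, so $\varepsilon\ell\to\infty$. The band is equivalent to $|r_\Phi''-r_0''|\le d$, with $d=\Delta(\sqrt t)/2t^{3/2}$. Uniformly for bounded $\xi$,

$$
\sigma s''-d=s_*''\,\delta\,[\,1-\xi^2+o(1)\,]. \tag{13}
$$

*Discovery is possible for $\chi>Z_0$.* Form the sums

$$
X=\sum_j\frac{K(\xi_j)}{a(t_j)},\qquad V=\sum_j\frac{K(\xi_j)^2}{a(t_j)^2}.
$$

By Eq. (2) and $\omega\ge0$, every allowed flux gives $\langle X\rangle\le X_0\equiv\varepsilon\ell^2\int dt\,\omega\,(r_0''+d)$. With the WIMP present, Eq. (13) gives at leading order

$$
\langle X\rangle-X_0=c_0\,\varepsilon\ell^3s_*''\delta,\qquad {\rm Var}\,X=c_0\,\varepsilon\ell\,r_*/a_*.
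$$

The excess is therefore $\chi$ standard deviations.

Near $t_*$, all allowed spectra lie between $(1-\theta)r_0$ and $(1+\theta)r_0$, and the summands are bounded. Since $\varepsilon\ell\to\infty$, the ratio $(X-\langle X\rangle)/\sqrt V$ tends to a standard normal variable, uniformly on $\mathcal F$ and also with the WIMP present. Choose $Z_0<Z'<\chi$. At large exposure the test $X>X_0+Z'\sqrt V$ has significance $Z_0$ and succeeds with probability above $1/2$.

*Discovery is impossible for $\chi<Z_0$.* We use the following form of local asymptotic normality [15]. Suppose two Poisson processes have densities $\lambda$ and $\lambda(1+\zeta)$, with $\sup|\zeta|\to0$ and $\int\lambda\zeta^2\to\nu^2$. Their log-likelihood ratio is then asymptotically normal, with means $\mp\nu^2/2$ and variance $\nu^2$. By the Neyman–Pearson lemma, if $\nu<Z_0$ every test of significance $Z_0$ has limiting power below $1/2$.

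The slope of $K$ jumps upward at $\pm\sqrt5$, so $K''\ge1-\xi^2$ on the whole line as a distribution. Convolve $K$ with a narrow, smooth, even probability density of variance $m$ to obtain $K_m$. Put $U(\xi)=b^4K_m(\xi/b)$, where $b^2(1-m)=1+\gamma$ and $\gamma>0$. Then $U$ is smooth and compactly supported, and

$$
U''\ge1+\gamma-\xi^2,\qquad \int U^2d\xi\le b^9c_0 .
$$

Here $b$ can be taken arbitrarily close to 1. Now consider the spectrum

$$
\tilde r=r_0+\sigma s-s_*''\,\delta\,\ell^2\,U(\xi).
$$

Fix $L\ge2$ such that $[-L,L]$ contains the support of $U$. For $|\xi|\le L$ and small $\delta$, Eq. (13) gives $0\le\tilde r''-r_0''\le d$. For $|\xi|>L$ we have $U=0$ and $S\ge\sigma$, so the band is again respected. By Eq. (3), $\tilde r$ is the spectrum of an allowed flux.

Comparing $\tilde r$ with $r_0+\sigma s$ gives $\nu^2\le b^9\chi^2$, which is below $Z_0^2$ for $b$ near 1. Any smaller cross section $\sigma'$ is covered by the allowed spectrum $r_0+(\sigma'/\sigma)(\tilde r-r_0)$. This establishes Eq. (11).

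## 4. Distinguishing dark matter from neutrinos

Section 3 settles the reach of precise spectral measurements. In this section we consider the other three methods listed in Ref. [1], and then the comparison of targets.

### 4.1 Other operators and mixed targets

Many effective operators give spectra unlike those of the known neutrino sources [16]. However, Eq. (3) uses only the smoothness of the signal. In a recoil window below the first zero of $F$, any sufficiently smooth $s$ can be continued to zero above the window, and it then has a bounded equivalent flux. Changing the operator moves the floor but does not remove it.

The same is true of a mixture in which the struck nucleus is not identified. Its rate has the form $\sum_iG_i(T)\,r_\Phi(M_iT/2)$, with smooth $G_i$ and $M_1<M_2<\cdots$. To reproduce a signal $\Gamma(T)$ that vanishes above $T_2$, with $G_1>0$ up to $T_2$, set $\psi=0$ above $M_1T_2/2$ and define

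$$
\psi(M_1T/2)=\frac{1}{G_1(T)}\Big[\Gamma(T)-\sum_{i>1}G_i(T)\,\psi(M_iT/2)\Big].
$$

Each step extends $\psi$ downward by the factor $M_1/M_2$, so the threshold is reached in finitely many steps. The function $\psi$ inherits the smoothness of $\Gamma$, and Eq. (3) again gives a bounded equivalent flux. A band of nonzero width therefore implies a positive floor, although we have not evaluated it for mixtures.

### 4.2 Timing and direction

Let $\mathbf n$ be the recoil direction and $w=\sqrt t/\mu$. The reduced WIMP rate per unit solid angle is $(\sigma\kappa/2\pi)\mathcal R[f]$, where $\mathcal R[f]=\int d^3v\,f\,\delta(\mathbf v\cdot\mathbf n-w)$ is the Radon transform [17]. For $E\ll M$, the neutrino rate is [12]

$$
r_\Phi(t,\mathbf n)=\frac1{2\pi}\int dE\,d\Omega_p\,\Phi(E,\hat{\mathbf p})\Big(1-\frac t{E^2}\Big)\,\delta\Big(\hat{\mathbf p}\cdot\mathbf n-\frac{\sqrt t}{E}\Big). \tag{14}
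$$

*For every smooth $f$ of compact support, there is a signed flux $\sigma\varphi(E,\hat{\mathbf p})$ that reproduces the WIMP rate at all $t$ and $\mathbf n$. It is $O(E^3)$ at low energy and $O(E^{-3})$ at high energy.*

To construct it, put $E\hat{\mathbf p}=\mu\mathbf v$ and $\varphi=(\kappa/\mu)\,v^3g(\mathbf v)$. The two rates agree if

$$
\mathcal N[g]\equiv\mathcal R[v^2g]-w^2\mathcal R[g]=\mathcal R[f].
$$

Let $D=v\,\partial_v$, and let $\nabla_\Omega^2$ be the angular Laplacian. We use the identities

$$
\partial_w^2\mathcal R[g]=\mathcal R[\nabla^2g],\qquad w\partial_w\mathcal R[g]=\mathcal R[(D+2)g],
$$

$$
\nabla^2(v^2g)=[(D+2)(D+3)+\nabla_\Omega^2]\,g,\qquad \partial_w^2\,w^2=(w\partial_w+1)(w\partial_w+2).
$$

Together they give

$$
\partial_w^2\,\mathcal N[g]=\mathcal R\big[\nabla_\Omega^2g-2(D+3)g\big]. \tag{15}
$$

We therefore solve $\nabla_\Omega^2g-2(D+3)g=\nabla^2f$. This is a heat equation on the sphere, with $\ln v$ in the role of time. A solution is

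$$
g(\mathbf v)=-\frac12\int_0^\infty d\tau\,e^{-3\tau}\,\big(e^{\tau\nabla_\Omega^2/2}\,\nabla^2f\big)(e^{-\tau}\mathbf v), \tag{16}
$$

because $\nabla_\Omega^2-2(D+3)$ acts on the integrand as $2\partial_\tau$. The operator $e^{\tau\nabla_\Omega^2/2}$ is an average over rotations, so $g$ is smooth. This gives the low-energy bound.

At speeds beyond the support of $f$, the spherical harmonic components are

$$
v^3g_{lm}(v)=-\tfrac12\,v^{-l(l+1)/2}\int_0^\infty du\,u^{2+l(l+1)/2}\,(\nabla^2f)_{lm}(u).
$$

For $l=0$ and $l=1$ the integral vanishes, since it pairs $\nabla^2f$ with a constant or a linear function. Hence $g=O(v^{-6})$, and each derivative falls faster by one power. This gives the high-energy bound and justifies the Radon identities. Finally, Eq. (15) shows that $\mathcal N[g]-\mathcal R[f]$ is linear in $w$. It vanishes as $w\to\infty$, so it is zero.

Applying the construction at each instant also reproduces the annual and daily modulations. A band that allows deformations of this size in every direction and at every time therefore leaves a positive floor, even for a perfect directional detector.

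The required deformation tracks the motion of the Earth through the Galaxy, which no known neutrino source is expected to do. Directional and timing searches [18] thus remain well motivated. The result shows that their ability to reach arbitrarily small cross sections depends on this knowledge of the sources.

### 4.3 Multiple targets

A comparison of nuclei needs no such knowledge, because $r_\Phi(t)$ is common to all of them. Ratios of rates have been used in this spirit in CE$\nu$NS studies [19]. Here we find the optimal version of the comparison.

Let target $i$ have exposure $\varepsilon_i$ and signal $s_i$. Put $b_i=\varepsilon_ia_i$ inside its finite recoil window and $b_i=0$ outside. Assume that $r_0$ is bounded away from zero on the windows, and define on their union

$$
p_i=\frac{b_i}{\sum_kb_k},\qquad \bar s=\sum_ip_is_i,\qquad
I=\int dt\,\sum_i\frac{b_i\,(s_i-\bar s)^2}{r_0}. \tag{17}
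$$

*If $I>0$, then as the exposures grow in fixed proportion,*

$$
\boxed{\ \sigma_{\rm DL}=\frac{Z_0}{\sqrt I}\,\big(1+o(1)\big)\ \propto\ \varepsilon^{-1/2}.\ } \tag{18}
$$

*This holds if the flux is completely unknown. It also holds for any band, however narrow, whose width is bounded away from zero over the windows.*

To construct the test, condition on the observed values $t_j$. For neutrinos alone, the target labels $i_j$ are independent, with probabilities $p_i(t_j)$ that do not involve the flux. The conditional distribution of

$$
Y=\sum_j\frac{s_{i_j}(t_j)-\bar s(t_j)}{r_0(t_j)}
$$

is therefore known. A cut at its upper quantile has significance $Z_0$ at every exposure and for every flux. A wrong choice of $r_0$ in the weights affects only the power.

Now take $\sigma=\chi/\sqrt I$. Since $\sum_ib_i(s_i-\bar s)=0$, the mean of $Y$ is $\sigma I$ and its variance is $I[1+O(\sigma)]$. The conditional null variance has the same leading value, with vanishing relative fluctuations. The summands are bounded, so the central limit theorem places the cut at $Z_0\sqrt I\,(1+o(1))$. The test succeeds more than half the time if $\chi>Z_0$.

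For the converse, approximate $\bar s$ in $L^2$ by a smooth function $\psi$ supported inside the windows. Its equivalent flux is bounded, so $r_0+\sigma\psi$ is allowed for small $\sigma$. Comparing this background with the WIMP hypothesis gives

$$
\nu^2=\sigma^2\int dt\,\sum_i\frac{b_i(s_i-\psi)^2}{r_0},
$$

which can be made arbitrarily close to $\sigma^2I=\chi^2$. The Neyman–Pearson bound of Section 3.3 then excludes discovery for $\chi<Z_0$. This proves Eq. (18).

Two consequences follow for the design of experiments.

1. The windows must overlap in momentum transfer, since otherwise $I=0$. The argon window of 55–100 keV in Ref. [8] corresponds to 17–30 keV in xenon, inside the xenon window used there.
2. The cost of not knowing the flux is explicit. For a perfectly known flux, $I$ is replaced by $\int dt\sum_ib_is_i^2/r_0$. For two targets with $b_1=b_2$, the fraction of information retained at each $t$ is $(s_1-s_2)^2/[2(s_1^2+s_2^2)]$. This reaches $1/2$ beyond the WIMP endpoint of the lighter nucleus. For $m_\chi\ll M$, only the factors $A^2/Q^2$ differ (3.56 for argon and 3.05 for xenon), and the fraction is about 0.006.

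## 5. Searches for new physics

In this section we apply the same identities to the sterile neutrinos and light mediators highlighted in Ref. [1].

Oscillation into sterile states changes only the active flux, so it cannot trigger the test of Section 4.3. A flavor-universal vector mediator instead multiplies the rate by $[1+c_i/(4t+m_{Z'}^2)]^2$. Here $c_i$ is proportional to the charge of nucleus $i$ under the new force, divided by $Q_i$.

In one target with a finite window, Eq. (3) makes this distortion equivalent to a change of flux, so an error band also sets a floor on the coupling. With several targets, Eq. (18) applies to the interference term $2c_ir_0/(4t+m_{Z'}^2)$. A coupling to electric charge is visible in this way, since $Z/Q$ is 0.85 for argon and 0.71 for xenon. A positive result of the multi-target test would thus indicate either dark matter or a new neutrino interaction.

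Directional data offer a further flux-independent test. For a neutrino of energy $E$, let $c=\hat{\mathbf p}\cdot\mathbf n=\sqrt t/E$, so that $(1-t/E^2)\,dt=2E^2c(1-c^2)\,dc$. For any axis $\mathbf e$, the azimuthal average of the Legendre polynomial $P_2(\mathbf n\cdot\mathbf e)$ is $P_2(c)P_2(\hat{\mathbf p}\cdot\mathbf e)$. Direct integration gives

$$
\int_{c_{\rm th}}^1dc\,c\,(1-c^2)\,P_2(c)=\tfrac14\,c_{\rm th}^2(1-c_{\rm th}^2)^2 ,
$$

which vanishes at zero threshold. Every flux with $\int E^2\Phi\,dE\,d\Omega_p<\infty$ therefore obeys the sum rule

$$
\int_0^\infty dt\int d\Omega_n\,P_2(\mathbf n\cdot\mathbf e)\,r_\Phi(t,\mathbf n)=0. \tag{19}
$$

The rule needs only the axis of each recoil track, and the preceding integral supplies the threshold correction. Oscillations preserve it, while momentum-dependent interactions generally violate it. It may be useful in the directional CE$\nu$NS measurements proposed in Ref. [20].

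WIMPs have a nonzero recoil quadrupole in general. This explains the $E^{-3}$ tail in Section 4.2, which falls just slowly enough to evade Eq. (19).

## 6. Summary

Whether neutrinos form a fog or a floor depends on what is known about their spectrum. With exactly known shapes, the discovery limit generically falls without bound. With an error band it stops at the value in Eq. (9), which it generically approaches as $\varepsilon^{-2/9}$. Timing and direction remove this floor only with the help of assumptions about the neutrino sources. Comparing nuclei at equal momentum transfer removes it without such assumptions, at the optimal rate of Eq. (18).

The lower bounds are unaffected by finite resolution or added backgrounds. The matching tests assume ideal energy measurement and known cross sections. In practice, the multi-target test will be limited by relative acceptances, energy scales, form factors, and corrections to Eq. (1) such as those of order $E/M$. Including these effects, and replacing the benchmark in Eq. (10) with a measured atmospheric error band, are the natural next steps.
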